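# When is the MLE optimal? Curvature and a converse to the Birgé–Massart theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum likelihood estimator (MLE) of a Gaussian mean constrained to a uniformly convex set. Under a doubling condition on the entropy numbers, we show that the classical upper bound given by the local Gaussian width is the exact order of the worst-case risk, at every noise level. It follows that the MLE is minimax rate-optimal at all noise levels if and only if a Donsker-type entropy condition holds. In random-design regression we obtain a converse to the Birgé–Massart theorem. For every bounded uniformly convex class whose metric and bracketing entropies are of order $\varepsilon^{-\gamma}$, least squares is rate-optimal if and only if $\gamma<2$. If $\gamma>2$ and the sup-norm entropy has the same order, its risk is of exact order $n^{-1/\gamma}$. Finally, on sufficiently large sets, even an oracle choice of the constraint radius cannot restore optimality.

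## 1 Introduction

Let $K\subset\mathbb R^d$ be a centrally symmetric convex body, and suppose that we observe
$$Y=\theta+\sigma\xi,\qquad \theta\in K,\qquad \xi\sim\mathsf N(0,I_d).$$
The MLE is the Euclidean projection $\Pi_K(Y)$. Write $R(\theta)=\mathbb E|\Pi_K(Y)-\theta|^2$ for its risk, and define
$$\mathcal R(K,\sigma)=\sup_{\theta\in K}R(\theta),\qquad \mathcal M(K,\sigma)=\inf_{\hat\theta}\sup_{\theta\in K}\mathbb E|\hat\theta-\theta|^2 .$$

Aolaritei, Jordan, Pathak and Ulichney [2] determined when $\mathcal R\asymp\mathcal M$ for $\ell_p$ balls. The MLE is optimal for $p=1$ and for $p\ge2$. For fixed $p\in(1,2)$ it is suboptimal at essentially every nontrivial noise level. Their lower bounds use a coordinatewise formula for the projection. This paper identifies the geometric cause of the failure and shows that it is present for uniformly convex constraints in general.

### 1.1 The entropy criterion

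**The width bound.** Let $B$ be the Euclidean unit ball, and put
$$K_t=K\cap tB,\qquad w(t)=\mathbb E\sup_{x\in K_t}\langle\xi,x\rangle,\qquad r(K,\sigma)=\sup\{0<t\le\operatorname{rad}K:\ \sigma w(t)\ge t^2\},$$
where $\operatorname{rad}K=\max_{x\in K}|x|$. The standard analysis of least squares (see [2, Proposition 4]) gives, with an absolute constant,
$$\mathcal R(K,\sigma)\lesssim r(K,\sigma)^2. \tag{1}$$

**The Birgé–Massart rates.** Bounding the width by an entropy integral leads to the rates of Birgé and Massart [4]. Given $n$ observations and a class with bracketing entropy of order $\varepsilon^{-\gamma}$, least squares attains the minimax rate $n^{-2/(2+\gamma)}$ when $\gamma<2$. When $\gamma>2$, the bound deteriorates to $n^{-1/\gamma}$.

These are only upper bounds, and neither can be reversed in general. Inequality (1) can be far from tight on hyperrectangles [15]. Least squares can also be rate-optimal on classes with $\gamma>2$ [7]. Suboptimality has therefore been established one class at a time.

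### 1.2 Overview of the results

We address the following question.

> *For which constraint sets are the classical upper bounds exact, so that entropy alone decides whether the MLE is optimal?*

We show that uniform convexity suffices, given mild regularity of the entropy. In the sequence model, the following much weaker assumption is enough: the boundary of $K$ contains no segment that is nearly as long as a diameter, with length measured in the norm of $K$.

- Theorem 1 reverses (1) at every noise level, with dimension-free constants.
- Theorem 2 gives an entropy condition that is necessary and sufficient for optimality.
- Theorem 3 is the converse to the Birgé–Massart theorem under random design.
- Theorem 4 shows that tuning cannot repair the failure when the entropy is large.

### 1.3 Organization and notation

**Organization.** Section 2 states the results. Section 3 gives examples, examines the assumptions and reviews earlier work. Section 4 contains the proofs, apart from two standard lemmas proved in the appendix.

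**Notation.** We write $|x|$ for the Euclidean norm, $\|x\|_K$ for the gauge of $K$, and $\#T$ for cardinality. Let $N(K,\varepsilon)$ be the least number of closed balls of radius $\varepsilon$ that cover $K$. The entropy numbers are
$$e_k=\inf\{\varepsilon:N(K,\varepsilon)\le2^k\},\qquad k\ge1,$$
so that $\frac12\operatorname{rad}K\le e_1\le\operatorname{rad}K$. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on the parameters named in the relevant result.

The function $w$ is nondecreasing, $w(t)/t$ is nonincreasing, and $w(t)\le t\sqrt d$. Hence $r=r(K,\sigma)$ satisfies
$$\sigma w(t)\ge tr\quad\text{for }0<t\le r,\qquad\text{and}\qquad r\le\sigma\sqrt d. \tag{2}$$

## 2 Main results

Let $K$ be a symmetric convex subset of a linear space.

- $K$ is **$\delta$-non-square**, where $0<\delta\le\frac12$, if for all $x,y\in K$ at least one of $\frac{x+y}2$ and $\frac{x-y}2$ lies in $(1-\delta)K$. This notion is due to James [10].
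- $K$ is **uniformly convex** if for every $\eta\in(0,1)$ there is $\delta(\eta)\in(0,\eta]$ such that, for $x,y\in K$,
$$\tfrac{x+y}2\notin(1-\delta(\eta))K\quad\Longrightarrow\quad\tfrac{x-y}2\in\eta K .$$

A uniformly convex set is $\delta(\frac12)$-non-square. Both properties pass to central sections and to linear images, and so they survive multiplication by any design matrix. The unit balls of $L^p$ and of the Schatten class $S_p$ are uniformly convex for $1<p<\infty$, with a modulus depending only on $p$ [3].

### 2.1 Characterizing the risk in the sequence model

Call a body $K\subset\mathbb R^d$ **$\kappa$-regular** if $e_{2k}\ge\kappa e_k$ for $1\le k\le d$. This allows polynomial decay of any order and excludes only abrupt drops.

**Theorem 1 (Exact order of the worst-case risk).** *Let $K\subset\mathbb R^d$ be $\delta$-non-square and $\kappa$-regular. Then for every $\sigma>0$,*
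$$\mathcal R(K,\sigma)\asymp r(K,\sigma)^2,$$
*with constants depending only on $(\delta,\kappa)$.*

The proof is in Section 4.1. The next result expresses optimality through entropy alone.

**Theorem 2 (When the MLE is optimal).** *Let $\mathcal K$ be a family of $\delta$-non-square, $\kappa$-regular bodies of arbitrary dimensions. The following are equivalent.*

1. *The ratio $\mathcal R(K,\sigma)/\mathcal M(K,\sigma)$ is bounded over all $K\in\mathcal K$ and $\sigma>0$.*
2. *There are $\alpha>\frac12$ and $c,C>0$ such that every $K\in\mathcal K$, of dimension $d$, satisfies*
$$e_m\le C\,(k/m)^{\alpha}\,e_k\qquad\text{whenever }k\le m\le d\text{ and }e_k\le c\,e_1. \tag{3}$$

The proof is in Section 4.2. Entropy of order $\varepsilon^{-\gamma}$ corresponds to $e_k\asymp k^{-1/\gamma}$, so (3) is a scale-uniform version of the condition $\gamma<2$. Scales comparable to the diameter are exempt, because there every estimator with values in $K$ is rate-optimal.

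### 2.2 Regression with random design

Let $\mathcal F$ be a symmetric convex class of functions with values in $[-1,1]$. We observe
$$Y_i=f^\star(X_i)+\sigma\xi_i,\qquad i=1,\dots,n.$$
Here $f^\star\in\mathcal F$, the $X_i$ are i.i.d. with an arbitrary law $P$, the $\xi_i$ are independent standard Gaussians independent of the design, and $\sigma>0$ is fixed. Let $\hat f$ be any least squares estimator over $\mathcal F$. As usual, we assume that it exists, and that it and the suprema below are measurable.

Write $\mathcal R_n$ for the worst-case risk of $\hat f$ and $\mathcal M_n$ for the minimax risk, both in squared $L^2(P)$ norm. Define
$$\mathcal F_t=\{f\in\mathcal F:\|f\|_P\le t\},\qquad G_n(t)=\mathbb E\sup_{f\in\mathcal F_t}\frac1n\sum_{i=1}^n\xi_if(X_i),\qquad r_n=\sup\{t:G_n(t)\ge t^2\}.$$
We assume that, for some $\gamma>0$,
$$\log N(\mathcal F,L^2(P),\varepsilon)\asymp\varepsilon^{-\gamma}\qquad\text{as }\varepsilon\to0. \tag{4}$$
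Under (4), $\mathcal M_n\asymp n^{-2/(2+\gamma)}$ by Yang and Barron [22].

**Theorem 3 (Converse to the Birgé–Massart theorem).** *Let $\mathcal F$ be uniformly convex and satisfy (4). The following hold for all large $n$, with constants independent of $n$.*

1. *$\mathcal R_n\asymp r_n^2$.*
2. *There is $c>0$ such that $\mathcal R_n/\mathcal M_n\gtrsim(\log n)^c$ if $\gamma=2$, and $\mathcal R_n/\mathcal M_n\gtrsim n^c$ if $\gamma>2$.*
3. *If $\gamma>2$ and $\log N(\mathcal F,\|\cdot\|_\infty,\varepsilon)\lesssim\varepsilon^{-\gamma}$, then $\mathcal R_n\asymp n^{-1/\gamma}$.*

*In particular, if the $L^2(P)$ bracketing entropy is also of order $\varepsilon^{-\gamma}$, then least squares is minimax rate-optimal if and only if $\gamma<2$.*

The proof is in Section 4.3.

### 2.3 Tuning the radius

In practice the radius of the constraint is often chosen from the data. Any minimizer of $|Y-x|^2+\varphi(\|x\|_K)$, with $\varphi$ nondecreasing, also equals $\Pi_{\rho K}(Y)$ for some data-dependent $\rho$. The next theorem covers all of these estimators at once.

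**Theorem 4 (No radius is optimal).** *Let $K\subset\mathbb R^d$ satisfy $\|\frac{x+y}2\|_K\le1-c_0\|x-y\|_K^q$ for all $x,y\in K$, where $q\ge2$ and $c_0>0$. Suppose that $A^{-1}k^{-\alpha}\le e_k\le Ak^{-\alpha}$ for $k\le2d$, where $0<\alpha<\frac1{2q}$, and let $\sigma=d^{-1/2}$. Then there is $\theta\in K$ such that, with probability $1-o(1)$ as $d\to\infty$,*
$$\inf_{\rho\ge0}|\Pi_{\rho K}(Y)-\theta|^2\ \gtrsim\ d^{-\frac{2q\alpha}{q+1}}\ \gg\ d^{-\frac{2\alpha}{2\alpha+1}}\ \asymp\ \mathcal M(K,\sigma).$$
*The constants and the $o(1)$ term depend only on $(q,c_0,\alpha,A)$.*

The proof is in Section 4.4. For $q=2$ the threshold $\frac14$ cannot be raised. On the ellipsoid with semi-axes $k^{-\alpha}$ and $\alpha>\frac14$, ridge regression with parameter $\lambda$ has risk $\lesssim\lambda+\sigma^2\lambda^{-1/(2\alpha)}$, which is the minimax rate for the best $\lambda$.

### 2.4 A closer look at how the MLE fails

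Three propositions underlie the theorems. The first locates hard instances and needs no regularity assumption.

**Proposition 1.** *Let $K\subset\mathbb R^d$ be $\delta$-non-square. Let $u$ be a unit vector, and let $\theta\in K$ attain $h=\max_{x\in K}\langle u,x\rangle$. If $|\theta|\le\delta\,r(K,\sigma)/4$, then*
$$R(\theta)\ge\delta^4h^2/144 .$$

Near such a point, curvature removes a fixed fraction of the Gaussian width. The likelihood then gains more by moving inward to fit the noise than it loses in bias.

To use Proposition 1, we need a boundary point of prescribed length whose normal is well aligned with the point itself. For the $\ell_p$ ball, the vectors $k^{-1/p}(\mathbf 1_k,0)$ used in [2] have this property. The second proposition produces such points from entropy alone.

**Proposition 2.** *Let $K$ be a compact symmetric convex subset of a Hilbert space. Suppose that $e_{2k}\ge\kappa e_k$ for all integers $k\le d$, where $d\in\mathbb N\cup\{\infty\}$ and $e_\infty=0$. There is $c=c(\kappa)>0$ such that, whenever $e_d/c<t\le\operatorname{rad}K$, some $\theta\in K$ and some unit vector $u$ satisfy*
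$$|\theta|\le t,\qquad\langle u,\theta\rangle=\max_{x\in K}\langle u,x\rangle\ge ct .$$

The third proposition shows that, on a non-square set, Sudakov lower bounds from different scales accumulate. This gives the strict inequality $\alpha>\frac12$ in Theorem 2 and the case $\gamma=2$ in Theorem 3.

**Proposition 3.** *Let $K$ be a $\delta$-non-square subset of a linear space with a seminorm $|\cdot|$, and let $(G_x)$ be a centered Gaussian process that is linear in $x$. Let $T_1,\dots,T_J\subset K$ be finite sets with at least two elements each. Suppose that, for every $j$ and all distinct $x,y\in T_j$,*
$$|x|\le t_j,\qquad\|G_x\|_{L^2}\le t_j,\qquad\|G_x-G_y\|_{L^2}\ge\rho_j,\qquad\sum_{i>j}t_i\le\rho_j/4 .$$
*Then, for some $\beta=\beta(\delta)>0$ and an absolute constant $c>0$,*
$$\mathbb E\sup_{x\in K,\ |x|\le t_1}G_x\ \ge\ c\,J^{\beta}\cdot\frac1J\sum_{j=1}^J\rho_j\sqrt{\log\#T_j}.$$

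## 3 Discussion

### 3.1 Consequences for particular constraints

In the first two examples, $p\in(1,2)$ is fixed and constants depend on $p$.

**Example 1 ($\ell_p$ balls).** These are regular by Schütt's entropy estimates [16], and $w(t)\asymp\min\{t\sqrt d,\,d^{1-1/p}\}$. Theorem 1 gives
$$\mathcal R\asymp\min\{1,\ \sigma d^{1-1/p},\ \sigma^2d\},$$
in agreement with [2]. Our constants degenerate as $p\to1$, so we do not recover the threshold $p=1+\Theta(1/\log d)$ found there.

**Example 2 (Schatten balls).** Let $K$ be the unit ball of $S_p$ in the space of $m\times m$ matrices. By [8], $e_k\asymp\min\{1,m/k\}^{1/p-1/2}$ for $k\le2m^2$. The inclusion $m^{1/2-1/p}B\subset K$ and the bound $\mathbb E\|\xi\|_{\rm op}\le2\sqrt m$ give $w(t)\asymp\min\{tm,\,m^{3/2-1/p}\}$. Theorem 1 and Lemma 1 below then yield
$$\mathcal R\asymp\min\{1,\ \sigma m^{3/2-1/p},\ \sigma^2m^2\},\qquad\mathcal M\asymp\min\{1,\ (\sigma^2m)^{1-p/2},\ \sigma^2m^2\}.$$
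The ratio diverges exactly when $m^{-1/2-1/p}\ll\sigma\ll m^{-1/2}$.

**Example 3 (Sobolev balls).** Let $\mathcal F$ be a ball of $W^{s,p}([0,1]^D)$ for the norm $(\sum_{|\nu|\le s}\|\partial^\nu f\|_p^p)^{1/p}$, where $1<p<\infty$ and $sp>D$. Let $P$ have a density bounded above and away from zero. This class is a section of an $L^p$ ball, so it is uniformly convex. Its entropies in $L^2(P)$ and in sup-norm are of order $\varepsilon^{-D/s}$ [5]. Theorem 3 gives
$$\mathcal R_n\asymp\begin{cases}n^{-2s/(2s+D)},&D<2s,\\ n^{-s/D},&D>2s.\end{cases}$$
When $D=2s$, least squares loses at least a power of $\log n$. We do not determine that power.

### 3.2 The role of the assumptions

**Curvature cannot be dropped.** Fix $0<\alpha<\frac12$ and consider the product of Euclidean balls $\prod_{j=0}^J2^{-\alpha j}B_2^{2^j}$. Both $\mathcal R$ and $\mathcal M$ add over the factors, and the MLE is rate-optimal on each ball. It is therefore rate-optimal on the product at every noise level.

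The inscribed ellipsoid with the same semi-axes has entropy numbers of the same order $k^{-\alpha}$. By Theorem 2, its ratio $\mathcal R/\mathcal M$ is unbounded as $J\to\infty$.

**Regularity cannot be dropped.** Let $K=\{(x,y)\in\mathbb R\times\mathbb R^{d-1}:x^2/a^2+|y|^2\le1\}$, take $\sigma=1$, and let $a\to\infty$ with $d$ fixed. Then $r^2\gtrsim\sqrt d$, while the error of the MLE in $y$ is at most $2$.

The slices of $K$ at $x$ and $x'$ are within Hausdorff distance $\sqrt{2|x-x'|/a}$. Compare the MLE $\hat\theta$ with the nearest point of the slice through $\theta$. This gives
$$(Y_1-\hat\theta_1)^2\le\xi_1^2+2(|\xi|+2)\sqrt{2|\xi|/a}.$$
Hence $\mathcal R\le8+o(1)$, and the conclusion of Theorem 1 fails for large $d$.

### 3.3 Connections with prior work

**General convex constraints.** Chatterjee [6] described the risk at a given point by a variational problem involving local widths. Lemma 2 below is a version of his principle of comparing widths at two radii.

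The closest work to ours is that of Prasadan and Neykov [15]. They characterize the worst-case risk through the variation of the local width over $K$. They show that agreement of local width and local entropy is sufficient for optimality, but not necessary in general. They also obtain a necessary condition for ellipsoids, and they use strong convexity to prove suboptimality on $\ell_p$ balls at one noise level. That argument is a precursor of Proposition 1.

Zhang [23] gave an early ellipsoidal example of suboptimality. Shang [17] obtains pointwise rates for weighted $\ell_p$ balls by exploiting separability.

**Non-Donsker classes.** Birgé and Massart [4] constructed particular classes on which least squares is suboptimal. Kur, Rakhlin and Guntuboyina [13] proved a general lower bound under the hypothesis that a locally complex function has locally simple approximants, and verified it for support functions. Convex regression is treated in [11], and Wang [21] determines the exact rates for convex and Lipschitz regression. Those classes are not uniformly convex, so these results and ours are complementary. Kur and Rakhlin [12] give lower bounds for general convex classes in terms of Gaussian complexities, which need not match the upper bounds.

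**Geometric tools.** That non-square spaces have nontrivial type (Lemma 3) is classical [14]. The tree comparison in Proposition 3 is standard in the theory of majorizing measures [18]. Van Handel [19] uses uniform convexity in the opposite direction, to improve Dudley's upper bound.

## 4 Proofs

We use the following standard estimates, proved in Appendix A.1.

**Lemma 1.** *Let $K\subset\mathbb R^d$ be $\kappa$-regular and let $1\le k\le d$. The following hold with constants depending only on $\kappa$.*

- *(a) $K\cap2e_kB$ contains a $(\kappa e_k/4)$-separated set of more than $2^k$ points.*
- *(b) $w(e_k)\gtrsim\sqrt k\,e_k$.*
- *(c) $\min\{e_k^2,\sigma^2k\}\lesssim\mathcal M(K,\sigma)\lesssim e_k^2+\sigma^2k$.*
- *(d) $w(t)\lesssim t\sqrt k+\sum_{j=k}^de_j/\sqrt j$ for all $t>0$.*

*Part (a) holds for any symmetric convex subset of a Hilbert space that satisfies $e_{2k}\ge\kappa e_k>0$.*

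### 4.1 Proof of Theorem 1

The upper bound is (1). For the lower bound, put $t=\delta r/4$ and let $c$ be the constant of Proposition 2.

If $t>e_d/c$, then Propositions 2 and 1 give a point with $R(\theta)\ge\delta^4c^2t^2/144\gtrsim r^2$.

Otherwise $r\lesssim e_d$. Since also $r\le\sigma\sqrt d$, Lemma 1(c) gives
$$\mathcal R\ge\mathcal M\gtrsim\min\{e_d^2,\sigma^2d\}\gtrsim r^2.\qquad\square$$

#### 4.1.1 Proof of Proposition 1

**Lemma 2.** *Let $\theta\in K$ and $s>0$. Put $U=K\cap(\theta+sB)$ and $W=\mathbb E\sup_{x\in U}\langle\xi,x-\theta\rangle$. Then*
$$V:=\mathbb E\sup_{x\in K}\Big\{\sigma\langle\xi,x-\theta\rangle-\tfrac12|x-\theta|^2\Big\}\le\sigma W\Big(1+\frac{3\sqrt{R(\theta)}}s\Big).$$

*Proof.* Let $S=\sup_{x\in U}\langle\xi,x-\theta\rangle\ge0$ and $L=\max_{x\in U}|x-\theta|$. Keeping only $\theta$ and a farthest point in the supremum gives $W\ge L/\sqrt{2\pi}$. The Gaussian Poincaré inequality gives $\operatorname{Var}S\le L^2$. Hence $\|S\|_{L^2}\le3W$.

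The supremum in $V$ is attained at the MLE. Let $\Delta=\Pi_K(Y)-\theta$. By convexity, $\theta+\min\{1,s/|\Delta|\}\Delta\in U$. Therefore $\langle\xi,\Delta\rangle\le S(1+|\Delta|/s)$. Take expectations and apply the Cauchy–Schwarz inequality. $\square$

**Completing the proof of Proposition 1.** Set $t=\delta r/4$ and $s=\delta h/2$. Since $h\le|\theta|\le t$, we have $s\le(1-\delta)t$.

For $x,y\in U$,
$$\big\langle u,\tfrac{x+y}2\big\rangle\ge h-s>(1-\delta)h,$$
so $\frac{x+y}2\notin(1-\delta)K$. Thus $\frac{x-y}2\in(1-\delta)K$. This vector has length at most $s$, so $\frac12(U-U)\subset(1-\delta)K_t$. The sets $U$ and $\frac12(U-U)$ have the same Gaussian width, and therefore
$$W\le(1-\delta)w(t).$$

On the other hand, restrict the supremum in $V$ to $K_t$. By (2), $\sigma w(t)\ge4t^2/\delta$, so
$$V\ge\sigma w(t)-2t^2\ge(1-\delta/2)\,\sigma w(t).$$
Lemma 2 now gives $1-\delta/2\le(1-\delta)\big(1+3\sqrt{R(\theta)}/s\big)$. Hence $\sqrt{R(\theta)}\ge\delta s/6=\delta^2h/12$. $\square$

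#### 4.1.2 Proof of Proposition 2

Choose $m=m(\kappa)$ so large that $J=2^{m-1}-1$ satisfies $2^{-J}<\kappa^m/16$, and set $c=2^{-J}/32$. Put
$$\tau=t/2,\qquad D=\max_{x\in K_\tau}\operatorname{dist}(x,\tfrac12K).$$

**It suffices to show that $D>c\tau$.** Let $x$ attain the maximum, let $y$ be its projection onto $\frac12K$, and let $u=(x-y)/D$. Then $y$ maximizes $\langle u,\cdot\rangle$ over $\frac12K$, so $\theta=2y$ attains $h=\max_K\langle u,\cdot\rangle$. Moreover $|\theta|\le2|x|\le t$. Finally $h\ge\langle u,x\rangle=h/2+D$, which gives $h\ge2D>ct$.

**If $D\le c\tau$, the entropy grows too slowly.** Projection onto $\frac12K$ does not increase norms. Hence $K_{s/2}\subset\frac12K_s+DB$ for $s\le\tau$, and by iteration
$$K_{2^{-j}\tau}\subset2^{-j}K_\tau+2DB\qquad(j\ge0). \tag{5}$$

Let $k$ be the least integer with $e_k<\tau/16$. Then $k\ge2$, because $e_1\ge\tau$. Fix $0\le j\le J$ and put $\rho=2^{-j}\tau$. Since $2D\le\rho/16$, inclusion (5) shows that $K_\rho$ is covered by $2^k$ balls of radius $\rho/8$.

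The intersection of $K$ with a ball of radius $\rho$ lies in $x_0+2K_\rho$, for any point $x_0$ of that intersection. Therefore $N(K,\rho/2)\le2^kN(K,\rho)$. Starting from $N(K,\tau)\le2^k$, we obtain $N(K,2^{-J}\tau)\le2^{k(J+1)}$. As $k(J+1)\le2^m(k-1)$, it follows that
$$e_{2^m(k-1)}\le2^{-J}\tau<\kappa^m\tau/16 .$$
Also $e_d<2c\tau<\kappa^m\tau/16$.

However, the numbers $\bar e_i=\max\{e_i,e_d\}$ satisfy $\bar e_{2i}\ge\kappa\bar e_i$ for every $i$. Hence
$$\bar e_{2^m(k-1)}\ge\kappa^me_{k-1}\ge\kappa^m\tau/16,$$
a contradiction. $\square$

### 4.2 Proof of Theorem 2

**Condition (3) is sufficient.** If $\sigma^2d\le e_d^2$, then Lemma 1(c) gives $\mathcal M\gtrsim\sigma^2d\ge\mathcal R$.

Otherwise let $k\le d$ be the least integer with $\sigma^2k>e_k^2$, so that $\mathcal M\gtrsim e_k^2$. If $k=1$ or $e_k>ce_1$, then $\mathcal M\gtrsim(\operatorname{rad}K)^2\gtrsim\mathcal R$.

In the remaining case, Lemma 1(c) at $k-1$ gives $\mathcal M\gtrsim\sigma^2k$. Lemma 1(d) and (3) give
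$$r^2\le\sigma w(r)\lesssim\sigma\sqrt k\,(r+e_k).$$
Thus $r^2\lesssim\sigma^2k$, and (1) completes this direction.

**Condition (3) is necessary.** Suppose that $\mathcal R\le A\mathcal M$ for all $K\in\mathcal K$ and $\sigma>0$. Constants below depend only on $(A,\delta,\kappa)$.

Fix $k\le d$ and take $\sigma=e_k/\sqrt k$. Theorem 1 and Lemma 1(c) give $r\le A_1e_k$ for a constant $A_1\ge1$. Call $k$ *admissible* if $e_k\le e_1/(2A_1)$. Every larger index up to $d$ is then admissible too.

For admissible $k$, the number $t=2A_1e_k$ lies in $(r,\operatorname{rad}K]$, so $\sigma w(t)<t^2$. Together with Lemma 1(b), this gives
$$v_k:=w(e_k)\asymp\sqrt k\,e_k\qquad\text{for all admissible }k. \tag{6}$$

The sequence $v_k$ is nonincreasing. By (6), there is therefore a constant integer $L\ge2$ such that $e_{Lk}\le\kappa e_k/64$ whenever $k$ is admissible and $Lk\le d$.

Let $k$ be admissible, put $k_j=L^{j-1}k$, and suppose that $k_J\le d$. The sets given by Lemma 1(a) at $k_1,\dots,k_J$ satisfy the hypotheses of Proposition 3, with $G_x=\langle\xi,x\rangle$, $t_j=2e_{k_j}$ and $\rho_j=\kappa e_{k_j}/4$. Consequently,
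$$2v_k\ge w(2e_k)\gtrsim J^{\beta-1}\sum_{j=1}^J\sqrt{k_j}\,e_{k_j}\gtrsim J^\beta v_{k_J}.$$

Fix a constant $J\ge2$ large enough that this forces $v_{k_J}\le v_k/2$. Iteration and monotonicity give $v_m\le2(k/m)^av_k$ for $k\le m\le d$, where $a=\log2/\log(L^{J-1})$. By (6), this is (3) with $\alpha=\frac12+a$. $\square$

#### 4.2.1 Proof of Proposition 3

The next lemma is proved in Appendix A.2.

**Lemma 3.** *Suppose that a seminorm satisfies $\min\{\|x+y\|,\|x-y\|\}\le2(1-\delta)$ whenever $\|x\|,\|y\|\le1$. Define $\beta>0$ by $4^{-\beta}=1-\delta^2/4$. Then independent symmetric random vectors with $\mathbb E\|Z_j\|^2\le1$ satisfy*
$$\mathbb E\|Z_1+\dots+Z_J\|^2\le4J^{2-2\beta}.$$

Let $\bar x_j$ be the average of $T_j$. For $\mathbf x=(x_1,\dots,x_J)\in\prod_jT_j$, put
$$z(\mathbf x)=\sum_j(x_j-\bar x_j).$$
If $\mathbf x$ is uniformly distributed, symmetrization and Lemma 3 give $\mathbb E\|z(\mathbf x)\|_K^2\le16J^{2-2\beta}$.

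Let $\eta\in(0,1)$ be a small absolute constant, and set
$$\lambda=4J^{1-\beta}/\eta,\qquad\mathcal G=\{\mathbf x:\|z(\mathbf x)\|_K<\lambda\}.$$
By Markov's inequality, $\mathcal G$ contains a fraction at least $1-\eta^2$ of all tuples. Since $\rho_j\le2t_j$, we have $|z(\mathbf x)|\le2\sum_jt_j\le3t_1$. Thus for $\mathbf x\in\mathcal G$, the point $z(\mathbf x)/\lambda$ lies in $K$ and has seminorm at most $t_1$.

**Comparison with a tree process.** Let $H_{\mathbf x}=\sum_j\rho_j\,g_{x_1\dots x_j}$, where the $g$'s are independent standard Gaussians. If $\mathbf x$ and $\mathbf y$ first differ in coordinate $j$, then
$$\|H_{\mathbf x}-H_{\mathbf y}\|_{L^2}^2=2\sum_{i\ge j}\rho_i^2\le\tfrac52\rho_j^2,\qquad\|G_{z(\mathbf x)}-G_{z(\mathbf y)}\|_{L^2}\ge\rho_j-2\sum_{i>j}t_i\ge\tfrac12\rho_j .$$
The Sudakov–Fernique inequality gives
$$\mathbb E\max_{\mathcal G}G_{z(\mathbf x)}\ge10^{-1/2}\,\mathbb E\max_{\mathcal G}H_{\mathbf x}.$$

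**The greedy path.** Build $\hat{\mathbf x}$ by choosing, at each level, the child with the largest $g$. The maximum of i.i.d. variables is independent of its location. Hence $\hat{\mathbf x}$ is uniform and independent of $H_{\hat{\mathbf x}}$. Moreover,
$$\mathbb EH_{\hat{\mathbf x}}\ge c_1\Lambda,\qquad\Lambda:=\sum_j\rho_j\sqrt{\log\#T_j},$$
for an absolute $c_1>0$. Fix $\mathbf x^0\in\mathcal G$. Then
$$\mathbb E\max_{\mathcal G}H_{\mathbf x}\ge\mathbb E\big[H_{\hat{\mathbf x}}1_{\hat{\mathbf x}\in\mathcal G}\big]+\mathbb E\big[H_{\mathbf x^0}1_{\hat{\mathbf x}\notin\mathcal G}\big]\ge(1-\eta^2)c_1\Lambda-\eta\sum_j\rho_j .$$
For small $\eta$, the right side is at least $c_1\Lambda/2$. Dividing by $\lambda$ proves the proposition. $\square$

### 4.3 Proof of Theorem 3

Write $P_n$ for the empirical average, $\|f\|_n^2=P_nf^2$, and $\varepsilon_n=n^{-1/(2+\gamma)}$. The class is $\delta_0$-non-square with $\delta_0=\delta(\frac12)$. Let $\beta\in(0,1)$ be the exponent of Lemma 3 for the parameter $\delta_0/2$.

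As before, $G_n$ is nondecreasing and $G_n(t)/t$ is nonincreasing. Hence, for $g>0$,
$$G_n(t)\ge g\quad\Longrightarrow\quad r_n\ge\min\{\sqrt g,\ g/t\}. \tag{7}$$

We need two lemmas, proved in Sections 4.3.1 and 4.3.2. The second says that the sample preserves the entropy of $\mathcal F$ at scales polynomially below $\varepsilon_n$.

**Lemma 4.** *We have $G_n(t)\le2n^{-\beta}$ for all $t$. Moreover, for $0<b\le\frac12$ and any $N\ge2$ points, the restriction of $\mathcal F$ to these points has a sup-norm $b$-cover of log-cardinality $\lesssim b^{-1/\beta}\log^2(N/b)$.*

**Lemma 5.** *There are $a,c,C>0$ such that the following holds for large $n$ and each $\varepsilon\in[n^{-a}\varepsilon_n,\varepsilon_n]$. With probability at least $1-1/n$, there is a finite $T\subset\mathcal F$ such that, for all distinct $f,g\in T$,*
$$\log\#T\ge c\varepsilon^{-\gamma},\qquad\max\{\|f\|_P,\|f\|_n\}\le C\varepsilon,\qquad\|f-g\|_n\ge c\varepsilon .$$

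Sudakov's inequality, applied conditionally on the design, gives for $\varepsilon$ in this range
$$G_n(C\varepsilon)\gtrsim\varepsilon^{1-\gamma/2}/\sqrt n. \tag{8}$$
Taking $\varepsilon=\varepsilon_n$ and using (7), we get $r_n\gtrsim\varepsilon_n$. By Lemma 4, $r_n\to0$.

**Assertion 1, upper bound.** Put
$$S_t=\sup_{g\in\mathcal F_t}P_n(\xi g),\qquad Q_t=\sup_{g\in\mathcal F_t}|(P_n-P)g^2|.$$
Symmetrization and contraction give $\mathbb EQ_t\le C_0G_n(t)$. The Hoffmann-Jørgensen inequality [20, Proposition A.1.6] then gives
$$\|S_t\|_{L^4}+\|Q_t\|_{L^4}\le C_1\big(G_n(t)+\sqrt{\log n}/n\big), \tag{9}$$
where $C_0,C_1\ge1$ are absolute. Note that $\sqrt{\log n}/n=o(r_n^2)$.

Let $\Delta=\hat f-f^\star\in2\mathcal F$. By the definition of $\hat f$, we have $P_n\Delta^2\le2\sigma P_n(\xi\Delta)$. If $\|\Delta\|_P\ge2t$, then $g=t\Delta/\|\Delta\|_P$ lies in $\mathcal F_t$ and satisfies $P_ng^2\le\sigma S_t$. In that case $t^2\le Q_t+\sigma S_t$.

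For $t\ge r_n$ we have $G_n(t)\le tr_n$. Markov's inequality and (9) thus give
$$\mathbb P\{\|\Delta\|_P\ge2t\}\lesssim(r_n/t)^4 .$$
Integrating yields $\mathcal R_n\lesssim r_n^2$.

**Assertion 1, lower bound.** Set
$$\lambda=\min\Big\{1,\frac\sigma{2C_0}\Big\},\qquad\eta=\frac\lambda{32C_1},\qquad\delta=\delta(\eta),\qquad t=\min\Big\{1,\frac{\sigma\lambda}{20}\Big\}\,r_n,$$
and write $G=G_n(t)\ge tr_n$.

By (4), the closure of $\mathcal F$ in $L^2(P)$ is compact and has $e_k\asymp k^{-1/\gamma}$. For large $n$, Proposition 2 with $d=\infty$ gives a point $\theta$ of the closure and a unit vector $u$ such that
$$\|\theta\|_P\le t,\qquad h:=\langle u,\theta\rangle=\sup_{f\in\mathcal F}\langle u,f\rangle\asymp t .$$
Put $s=\delta h/4$ and choose $f^\star\in\mathcal F$ with $\|f^\star-\theta\|_P\le s$. The estimator maximizes
$$\Lambda(f)=\sigma P_n\big(\xi(f-f^\star)\big)-\tfrac12P_n(f-f^\star)^2$$
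over $\mathcal F$.

First compare $\hat f$ with $\lambda g$ for $g\in\mathcal F_t$. This gives
$$\Lambda(\hat f)\ge\sigma\lambda S_t-\sigma P_n(\xi f^\star)-\lambda^2(t^2+Q_t)-P_n(f^\star)^2 .$$
Since $\|f^\star\|_P\le2t$, our choices of $\lambda$ and $t$ yield
$$\mathbb E\Lambda(\hat f)\ge\sigma\lambda G-\lambda^2C_0G-5t^2\ge\sigma\lambda G/4. \tag{10}$$

Next, let $f\in\mathcal F$ satisfy $\|f-f^\star\|_P\le s$. Then
$$\big\langle u,\tfrac{f+f^\star}2\big\rangle\ge h-\tfrac32s>(1-\delta)h .$$
Uniform convexity gives $f-f^\star\in2\eta\mathcal F$. As $s\le\eta t$, in fact $f-f^\star\in2\eta\mathcal F_t$.

Apply this to $f=f^\star+\min\{1,s/\|\Delta\|_P\}\Delta$. We obtain
$$\Lambda(\hat f)\le\sigma P_n(\xi\Delta)\le2\eta\sigma S_t\,(1+\|\Delta\|_P/s).$$
By (9), $\|S_t\|_{L^2}\le2C_1G$ for large $n$. Hence
$$\mathbb E\Lambda(\hat f)\le\frac{\sigma\lambda G}8\Big(1+\frac{(\mathbb E\|\Delta\|_P^2)^{1/2}}s\Big).$$
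Comparison with (10) gives $\mathbb E\|\Delta\|_P^2\ge s^2\gtrsim r_n^2$.

**Assertion 2.** If $\gamma>2$, take $\varepsilon=n^{-a}\varepsilon_n$ in (8). Then (7) gives $r_n^2\gtrsim n^{a(\gamma/2-1)}\varepsilon_n^2$.

If $\gamma=2$, apply Lemma 5 at the $J\asymp\log n$ scales $L^{1-j}\varepsilon_n$ that lie in its range, where $L$ is a large constant. With probability at least $1-J/n$, all $J$ sets exist. Conditionally on such a design, they satisfy the hypotheses of Proposition 3 with $G_f=\sqrt n\,P_n(\xi f)$ and $|f|=\|f\|_P$. Each term $\rho_j\sqrt{\log\#T_j}$ is at least a constant. Thus $G_n(C\varepsilon_n)\gtrsim J^\beta/\sqrt n$, and (7) gives $r_n^2\gtrsim(\log n)^\beta\varepsilon_n^2$.

In both cases, Assertion 1 completes the argument.

**Assertion 3.** Dudley's bound, truncated at $n^{-1/\gamma}$, gives $G_n(t)\lesssim n^{-1/\gamma}$ for all $t$. Hence $r_n^2\lesssim n^{-1/\gamma}$.

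For the converse, let $\varepsilon=An^{-1/\gamma}$, and take an $\varepsilon$-separated subset of $\mathcal F$ in $L^2(P)$ with log-cardinality $\asymp\varepsilon^{-\gamma}$. Cover $\mathcal F$ in sup-norm at scale $L\varepsilon$, where $L$ is a large constant independent of $A$. By the pigeonhole principle, one ball contains a subset $T$ with $\log\#T\asymp\varepsilon^{-\gamma}=n/A^\gamma$.

For distinct $f,g\in T$, we have $|f-g|\le2L\varepsilon$. Chernoff's bound therefore gives $\|f-g\|_n\ge\varepsilon/2$, except with probability $e^{-cn/L^2}$. For a large constant $A$, a union bound covers all pairs.

Fix $f_0\in T$. Sudakov's inequality for $\frac12(T-f_0)\subset\mathcal F_{L\varepsilon}$ gives $G_n(L\varepsilon)\gtrsim n^{-1/\gamma}$. By (7), $r_n^2\gtrsim n^{-1/\gamma}$.

**The final statement.** Necessity of $\gamma<2$ is Assertion 2. If $\gamma<2$, the classical bracketing maximal inequality [20, Section 3.4] gives $G_n(\varepsilon_n)\lesssim\varepsilon_n^2$. Thus $r_n\lesssim\varepsilon_n$, and Assertion 1 applies. $\square$

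#### 4.3.1 Proof of Lemma 4

Given points $x_1,\dots,x_m$ and $v\in\mathbb R^m$, write $v(f)=\sum_iv_if(x_i)$ and $\|v\|_*=\sup_{f\in\mathcal F}v(f)$. We claim that this seminorm satisfies the hypothesis of Lemma 3 with parameter $\delta_0/2$.

If not, there are $v,v'$ of seminorm at most one, and $f,g\in\mathcal F$, such that $(v+v')(f)$ and $(v-v')(g)$ both exceed $2-\delta_0$. Then $v(f)$, $v'(f)$, $v(g)$ and $-v'(g)$ all exceed $1-\delta_0$. So do $v(\frac{f+g}2)$ and $v'(\frac{f-g}2)$, which contradicts non-squareness.

Coordinate vectors have seminorm at most one. Lemma 3 therefore gives $\mathbb E\|\omega\|_*\le2m^{1-\beta}$ when $\omega$ has independent standard Gaussian or Rademacher entries. The Gaussian case proves the first claim.

If the points are shattered at margin $b$, then $\mathbb E\|\omega\|_*\ge mb$ in the Rademacher case. The fat-shattering dimension thus satisfies $\operatorname{fat}(b)\le(2/b)^{1/\beta}$.

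By Alon, Ben-David, Cesa-Bianchi and Haussler [1], a $[-1,1]$-valued class restricted to $N$ points has a sup-norm $b$-cover of log-cardinality at most $C(1+\operatorname{fat}(cb))\log^2(N/b)$, with $c,C$ absolute. The second claim follows. $\square$

#### 4.3.2 Proof of Lemma 5

Put
$$\nu=\frac{\beta\gamma}{2(2+\gamma)},\qquad a=\frac\nu{2+\gamma},\qquad b=n^{-\nu},\qquad k=\lceil\varepsilon^{-\gamma}\rceil .$$
The range of $\varepsilon$ implies
$$n^{\gamma/(2+\gamma)}\le k\lesssim n^{1+\nu}\varepsilon^2. \tag{11}$$

Lemma 1(a) gives a deterministic set $T_0\subset\mathcal F$ of $2^k$ functions whose pairwise $L^2(P)$ distances are $\asymp\varepsilon$. Below, $\phi$ denotes one of the at most $4^k$ functions $\frac12(f-g)$ with $f\ne g$ in $T_0$.

**An auxiliary sample.** Extend the design to $N=n^2$ i.i.d. points. By Chernoff's bound, $|P_N\phi^2-P\phi^2|\le\frac12P\phi^2$ for all $\phi$, except with probability $2\cdot4^ke^{-cn^2\varepsilon^2}$. By (11), this is $o(1/n)$.

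By Lemma 4 and (11), the restriction of $\mathcal F$ to the $N$ points has a $b$-cover of log-cardinality $\lesssim\sqrt k\log^2n=o(k)$. Hence there is $T_1\subset T_0$ with $\#T_1\ge2^{k/2}$ whose elements differ by at most $2b$ at every one of the $N$ points. Choose the first such subset in a fixed ordering. Then $T_1$ depends only on the unordered sample.

**Returning to the design.** Given the unordered sample, $X_1,\dots,X_n$ are drawn from it without replacement. Chernoff's bound remains valid for such sampling [9, Theorem 4].

For $\phi$ formed from two elements of $T_1$, the values $\phi^2(X_i)$ lie in $[0,b^2]$. On the event of the previous step, it follows that $|P_n\phi^2-P_N\phi^2|\le\frac12P_N\phi^2$ for all these $\phi$, except with conditional probability
$$2\cdot4^k\exp(-cn\varepsilon^2/b^2)=2\cdot4^k\exp(-cn^{1+2\nu}\varepsilon^2).$$
By (11), this is again $o(1/n)$.

Thus $\|\phi\|_n\asymp\varepsilon$ for all these $\phi$. For any $f_0\in T_1$, the set $T=\frac12(T_1-f_0)$ has the required properties. $\square$

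### 4.4 Proof of Theorem 4

The body is regular, and Lemma 1(c) with $k\asymp d^{1/(2\alpha+1)}$ gives the stated minimax rate. The comparison of the two exponents is equivalent to $\alpha<1/(2q)$.

Put $\varepsilon=d^{-\alpha}$ and $t=c_1\varepsilon^{q/(q+1)}$, where $c_1$ is a small constant chosen below. For large $d$, Proposition 2 gives $\theta$ and $u$ with
$$|\theta|\le t,\qquad h=\langle u,\theta\rangle=\max_K\langle u,\cdot\rangle\asymp t .$$

By Lemma 1(b) at $k=d$ and Gaussian concentration, the following event has probability $1-o(1)$: we have $\sigma|\xi|\le2$, and some $v\in K$ satisfies $|v|\lesssim\varepsilon$ and $\sigma\langle\xi,v\rangle\gtrsim\varepsilon$. We work on this event.

**An accurate fit must be close to the fit to pure noise.** Suppose that $x=\Pi_{\rho K}(Y)$ satisfies $|x-\theta|\le h/4$ for some $\rho$. Then $\rho h\ge\langle u,x\rangle\ge3h/4$, so $\rho\ge\frac34$.

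For large $d$, the residual $z=Y-x$ satisfies $|z|\le3$ and
$$\|z\|_*:=\max_K\langle z,\cdot\rangle\ge\langle z,v\rangle\gtrsim\varepsilon .$$
Optimality of $x$ gives $\rho\|z\|_*=\langle z,x\rangle\le6t$. Hence $\rho\le Ct/\varepsilon$, with $C$ independent of $c_1$.

Let $y_\rho=\Pi_{\rho K}(\sigma\xi)$. Apply the convexity hypothesis to $x/\rho$ and $y_\rho/\rho$, and pair their midpoint with $z$. This gives
$$\langle z,x-y_\rho\rangle\ge2c_0\rho^{1-q}\|z\|_*\,\|x-y_\rho\|_K^q .$$
On the other hand, $\langle\sigma\xi-y_\rho,\,x-y_\rho\rangle\le0$, so
$$\langle z,x-y_\rho\rangle\le\langle\theta-(x-y_\rho),\,x-y_\rho\rangle\le t^2/4 .$$
Combining the two bounds yields $\|x-y_\rho\|_K^q\lesssim t^{q+1}/\varepsilon^q=c_1^{q+1}$. Choose $c_1$ so that $\|x-y_\rho\|_K\le\frac14$. Then
$$\langle u,y_\rho\rangle\ge h/2\qquad\text{for some }\rho\in[\tfrac34,\,Ct/\varepsilon]. \tag{12}$$

**Event (12) is unlikely.** For fixed $\rho$, the quantity $\langle u,y_\rho\rangle$ is an odd, $\sigma$-Lipschitz function of $\xi$. It therefore exceeds $h/4$ with probability at most $e^{-dh^2/32}$, and $dh^2\gtrsim d^{2/3}$.

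Since $y_\rho=\rho\,\Pi_K(\sigma\xi/\rho)$, on the interval in (12) we have
$$|y_\rho-y_{\rho'}|\le2\sigma|\xi|\,|\rho-\rho'|/\rho\le6|\rho-\rho'| .$$
A union bound over a grid of spacing $h/24$, which has $O(1/\varepsilon)$ points, shows that (12) has probability $o(1)$.

With probability $1-o(1)$, every radius therefore has error greater than $h/4\asymp d^{-q\alpha/(q+1)}$. $\square$

## Appendix A. Deferred proofs

### A.1 Proof of Lemma 1

**(a)** Since $\kappa e_k/2<e_{2k}$, the set $K$ contains a $(\kappa e_k/2)$-separated set of more than $2^{2k}$ points. Cover $K$ by $2^k$ balls of radius $2e_k$. One ball contains more than $2^k$ of these points. Subtract one of them from all of them, and divide by two.

**(b)** Apply Sudakov's inequality to the set in (a), and use $w(e_k)\ge\frac12w(2e_k)$.

**(c)** For the lower bound, multiply the set in (a) by $\min\{1,c\sigma\sqrt k/e_k\}$, with $c$ small. This gives more than $2^k$ points of $K$ with pairwise Kullback–Leibler divergences at most $8c^2k$, and Fano's inequality applies. For the upper bound, use least squares over the centers of a cover by $2^k$ balls of radius $2e_k$.

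**(d)** If $k>d/2$, use $w(t)\le t\sqrt d$. Otherwise, Dudley's inequality gives
$$w(t)\lesssim\sum_{j\ge1}\frac{\min\{t,e_j\}}{\sqrt j}.$$
The terms with $j<k$ contribute $O(t\sqrt k)$. The volumetric bound $e_{d+i}\le3\cdot2^{-i/d}e_d$ shows that the terms with $j>d$ contribute $O(\sqrt d\,e_d)$. This is at most a constant multiple of $\sum_{j=k}^de_j/\sqrt j$. $\square$

### A.2 Proof of Lemma 3

We first show that
$$\tfrac12\big(\|x+y\|^2+\|x-y\|^2\big)\le2(1-\delta^2/4)\big(\|x\|^2+\|y\|^2\big). \tag{13}$$
By homogeneity and symmetry, assume that $\|x\|=1$ and $\|y\|=b\le1$.

If $b\le1-\delta$, the left side is at most $(1+b)^2\le2(1+b^2)-\delta^2$, which implies (13).

If $b>1-\delta$, one of $\|x\pm y\|$ is at most $2(1-\delta)\le(1-\delta/2)(1+b)$. The left side is then at most $(1-\delta/4)(1+b)^2$, which also implies (13).

For $J=2^m$, split the sum into two independent symmetric halves and apply (13). Induction gives
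$$\mathbb E\Big\|\sum_jZ_j\Big\|^2\le\big(4(1-\delta^2/4)\big)^m=J^{2-2\beta}.$$
For general $J$, pad the sum with zeros up to the next power of two. $\square$

## References

1. N. Alon, S. Ben-David, N. Cesa-Bianchi and D. Haussler. Scale-sensitive dimensions, uniform convergence, and learnability. *J. ACM*, 1997.
2. L. Aolaritei, M. I. Jordan, R. Pathak and A. Ulichney. Revisiting mean estimation over $\ell_p$ balls: Is the MLE optimal? arXiv preprint, 2025.
3. K. Ball, E. Carlen and E. Lieb. Sharp uniform convexity and smoothness inequalities for trace norms. *Invent. Math.*, 1994.
4. L. Birgé and P. Massart. Rates of convergence for minimum contrast estimators. *Probab. Theory Related Fields*, 1993.
5. M. Birman and M. Solomyak. Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. *Mat. Sb.*, 1967.
6. S. Chatterjee. A new perspective on least squares under convex constraint. *Ann. Statist.*, 2014.
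7. Q. Han. Set structured global empirical risk minimizers are rate optimal in general dimensions. *Ann. Statist.*, 2021.
8. A. Hinrichs, J. Prochno and J. Vybíral. Entropy numbers of embeddings of Schatten classes. *J. Funct. Anal.*, 2017.
9. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.*, 1963.
10. R. C. James. Uniformly non-square Banach spaces. *Ann. of Math.*, 1964.
11. G. Kur, F. Gao, A. Guntuboyina and B. Sen. Convex regression in multidimensions: Suboptimality of least squares estimators. *Ann. Statist.*, 2024.
12. G. Kur and A. Rakhlin. On the minimal error of empirical risk minimization. *COLT*, 2021.
13. G. Kur, A. Rakhlin and A. Guntuboyina. On suboptimality of least squares with application to estimation of convex bodies. *COLT*, 2020.
14. G. Pisier. Sur les espaces de Banach qui ne contiennent pas uniformément de $\ell^1_n$. *C. R. Acad. Sci. Paris*, 1973.
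15. A. Prasadan and M. Neykov. Some facts about the optimality of the LSE in the Gaussian sequence model with convex constraint. arXiv:2406.05911.
16. C. Schütt. Entropy numbers of diagonal operators between symmetric Banach spaces. *J. Approx. Theory*, 1984.
17. Z. Shang. On the instance-specific sharp rates for constrained least squares estimators in the sequence model. arXiv:2611.11959.
18. M. Talagrand. *Upper and Lower Bounds for Stochastic Processes*. Springer, 2014.
19. R. van Handel. Chaining, interpolation, and convexity. arXiv:1508.05906.
20. A. van der Vaart and J. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.
21. X. Wang. Risk and bias of least squares in convex and Lipschitz regression. arXiv:2612.35456.
22. Y. Yang and A. Barron. Information-theoretic determination of minimax rates of convergence. *Ann. Statist.*, 1999.
23. L. Zhang. Nearly optimal minimax estimator for high-dimensional sparse linear regression. *Ann. Statist.*, 2013.
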